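# Stability of classical and monotone Markov chains without couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

Kamihigashi and Stachurski proved that a monotone Markov kernel with a positive ordered Dobrushin coefficient is a contraction in a complete metric on probability measures. Their theorem unifies uniform ergodicity with the monotone splitting theory. We give a short proof with the same hypotheses and constants. The known proof rests on Strassen's coupling theorems, for which Kantorovich duality can be substituted. Ours needs neither. It uses the elementary fact that, among the submeasures of $\mu$ lying below $\nu$ on upper sets, one that cannot be enlarged already has the largest possible mass. Contraction and completeness then follow from one inequality each.

## 1. The theorem

Let $S$ be a nonempty Polish space with a closed partial order $\preceq$, and let $\mathcal P$ be the set of its Borel probability measures. An *upper set* is a Borel set $U$ such that $x\in U$ and $x\preceq y$ imply $y\in U$. Its complement is a *lower set*. The letter $U$ always denotes an upper set.

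For finite measures, $\mu\le\nu$ means that $\mu(B)\le\nu(B)$ for all Borel $B$. We write $\mu\preceq\nu$ if $\mu(S)=\nu(S)$ and $\mu(U)\le\nu(U)$ for all $U$. Following [1], the *ordered affinity* and the *total ordered variation* of $\mu,\nu\in\mathcal P$ are
$$
\alpha(\mu,\nu)=\sup\{\mu'(S):\ \mu'\le\mu,\ \nu'\le\nu,\ \mu'\preceq\nu'\},
\qquad
\gamma(\mu,\nu)=2-\alpha(\mu,\nu)-\alpha(\nu,\mu).
$$

A Markov kernel $P$ is *monotone* if $Ph$ is increasing for every bounded increasing Borel function $h$. Put $P_x=P(x,\cdot)$ and
$$
\sigma(P)=\inf_{x,y\in S}\alpha(P_x,P_y).
$$

For $K\subset S$, let $i(K)$ be the set of points above some point of $K$, and $d(K)$ the set of points below some point of $K$. Put $[K]=i(K)\cap d(K)$. Assumption 4.1 of [1] is:

**(A)** $[K]$ is compact whenever $K$ is compact.

**Theorem** (Kamihigashi–Stachurski [1]). *Let $P$ be a monotone Markov kernel on $S$.*

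**(a)** *For $\mu,\nu\in\mathcal P$, the supremum defining $\alpha(\mu,\nu)$ is attained, and*
$$
\alpha(\mu,\nu)=1-D(\mu,\nu),\qquad\text{where}\quad D(\mu,\nu)=\sup_U\,\bigl(\mu(U)-\nu(U)\bigr).
$$

**(b)** *For $\mu,\nu\in\mathcal P$, we have $\gamma(\mu P,\nu P)\le(1-\sigma(P))\,\gamma(\mu,\nu)$.*

**(c)** *$\gamma$ is a metric on $\mathcal P$. Under (A) it is complete.*

**(d)** *If (A) holds and $\sigma(P^m)>0$ for some $m\ge1$, then $P$ has a unique stationary distribution $\pi$, and*
$$
\gamma(\mu P^t,\pi)\le(1-\sigma(P^m))^{\lfloor t/m\rfloor}\,\gamma(\mu,\pi)
\qquad(\mu\in\mathcal P,\ t\ge0).
$$

Parts (b), (c) and (d) are the main results of [1]: Theorem 5.1, Theorem 4.1 with Lemma 4.1, and Corollary 5.1. Part (a) is the duality underlying them, from Proposition 3.1 and Theorem 3.1 there.

## 2. Previous proofs and what is new

**Previous work.** The only complete proof I know is the one in [1]. The 2026 papers [5, 6] still quote it: [5] for completeness, and [6] for parts (a) and (d).

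A shorter route to the duality is given in [2]. It invokes the existence of optimal transport plans, Kantorovich duality for lower semicontinuous costs, and Strassen's theorem. Related convergence bounds are proved in [3] using a measurable family of optimal couplings. Foss and Scheutzow [4] prove stability under other hypotheses, also by coupling.

**What is new.** The contribution is the proof, chiefly the greedy argument of Section 3 and the identification of the limit in Section 5.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Duality and attainment | Prokhorov's theorem, a setwise convergence theorem, and two forms of Strassen's theorem [7, 8] | One elementary lemma, applied twice |
| Contraction | Maximal ordered pairs, normalized residual measures, and two further lemmas | One integral |
| Completeness, given tightness | Three simultaneous weak limits, a comparison lemma, and weak closedness of stochastic dominance [8] | A limit in the inequality that gave tightness |
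| $\gamma$ separates measures | Cited from [9] | Proved directly |

No coupling is constructed. The proofs of (a) and (b) use no topology, so they also extend these statements to **every measurable space with a preorder**.

**Credit for ideas.** The lemma in Section 3 is modelled on Edmonds' theorem that all maximal vectors of a polymatroid have the same coordinate sum [10]. See Lovász [11] for related theory on $\sigma$-algebras. Section 4 adapts the classical Doeblin–Dobrushin oscillation argument (see [12]), whose nonexpansive version for monotone kernels appears in [5]. The use of $[K]$ for tightness is from [1]. Approximating upper sets from inside through compact sets is standard; see [13].

**Tools.** Besides Fubini's theorem, the $\pi$–$\lambda$ theorem and Banach's fixed point theorem, we use two textbook facts about Polish spaces [14]. Both are needed only in Section 5.

- *Inner regularity.* If $\mu\in\mathcal P$ and $B$ is Borel, then $\mu(B)=\sup\{\mu(K):K\subset B\text{ compact}\}$.
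- *Prokhorov and portmanteau.* If $(\mu_k)\subset\mathcal P$ is tight, there are $\mu\in\mathcal P$ and a subsequence along which $\limsup\mu_k(F)\le\mu(F)$ for every closed $F$.

## 3. Duality: proof of (a)

We use the usual *exhaustion* argument, in the form given in [15]. Let $f$ be a bounded increasing real function on a nonempty partially ordered set in which every increasing sequence has an upper bound. Then some $x$ is *$f$-maximal*, meaning that $f(y)=f(x)$ for all $y\ge x$. Indeed, choose $x_{n+1}\ge x_n$ with $f(x_{n+1})\ge\sup_{y\ge x_n}f(y)-1/n$, and let $x$ be an upper bound of $(x_n)$. Then $f(y)\le f(x)+1/n$ for all $y\ge x$ and all $n$.

**Lemma.** *Let $\mu,\nu$ be finite measures. Call a measure $\lambda$ admissible if $\lambda\le\mu$ and $\lambda(U)\le\nu(U)$ for all $U$. Then*
$$
\max_{\lambda\text{ admissible}}\lambda(S)=\inf_U\,\bigl(\mu(U^c)+\nu(U)\bigr).
$$

*Proof.* Every admissible $\lambda$ satisfies $\lambda(S)=\lambda(U^c)+\lambda(U)\le\mu(U^c)+\nu(U)$.

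The admissible measures include $0$ and are closed under limits of increasing sequences. Exhaustion, with $f$ the total mass, gives an admissible $\lambda$ that cannot be enlarged. Let $\rho=\mu-\lambda$ be the remainder and $s=\nu-\lambda$ the slack. Then $\rho$ is a measure, and $s$ is a signed measure that is nonnegative on upper sets.

Fix $0<\varepsilon<1$. The upper sets $T$ with $s(T)\le\varepsilon\rho(T)$ include $\varnothing$ and are closed under unions of increasing sequences. Choose a $\rho$-maximal one, $T$. Then
$$
\varepsilon\rho(U\setminus T)\le s(U)\qquad\text{for all }U. \tag{1}
$$
Indeed, a set $U$ violating (1) would have $\rho(U\setminus T)>0$. Since $s(T\cap U)\ge0$, it would also satisfy
$$
s(T\cup U)\le s(T)+s(U)<\varepsilon\rho(T)+\varepsilon\rho(U\setminus T)=\varepsilon\rho(T\cup U),
$$
contrary to the choice of $T$.

By (1), the measure $\lambda+\varepsilon\rho|_{T^c}$ is admissible. As $\lambda$ cannot be enlarged, $\rho(T^c)=0$. Hence
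$$
\mu(T^c)+\nu(T)=\lambda(S)+\rho(T^c)+s(T)\le\lambda(S)+\varepsilon\mu(S).
$$
Let $\varepsilon\to0$. ∎

Now let $\mu,\nu\in\mathcal P$, so that the infimum in the lemma is $1-D(\mu,\nu)$. Every $\mu'$ in the definition of $\alpha(\mu,\nu)$ is admissible, so $\alpha(\mu,\nu)\le1-D(\mu,\nu)$.

Conversely, take an admissible $\mu'$ of mass $1-D(\mu,\nu)$. Apply the lemma to the pair $(\nu,\mu')$ with the order reversed. It gives $\nu'\le\nu$ such that $\nu'(U^c)\le\mu'(U^c)$ for all $U$ and
$$
\nu'(S)=\inf_U\,\bigl(\nu(U)+\mu'(U^c)\bigr)=\mu'(S).
$$
The last equality holds because $\nu(U)\ge\mu'(U)$, with equality at $U=\varnothing$. Taking complements gives $\mu'\preceq\nu'$, which proves (a). ∎

In particular,
$$
\gamma(\mu,\nu)=D(\mu,\nu)+D(\nu,\mu). \tag{2}
$$

## 4. Contraction: proof of (b)

Put $c=1-\sigma(P)$ and fix $U$. The function $h(x)=P(x,U)$ is increasing. By (a), $h(x)-h(y)\le D(P_x,P_y)\le c$ for all $x,y$, so $h$ takes values in $[a,a+c]$, where $a=\inf h$. Each set $\{h>t\}$ is an upper set. Therefore
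$$
\mu P(U)-\nu P(U)=\int(h-a)\,d(\mu-\nu)=\int_a^{a+c}(\mu-\nu)\{h>t\}\,dt\le c\,D(\mu,\nu).
$$
Thus $D(\mu P,\nu P)\le c\,D(\mu,\nu)$. Exchange $\mu$ and $\nu$, add, and use (2). ∎

## 5. The metric: proof of (c)

If $K$ is compact, then $i(K)$ is closed. Indeed, if $x_n\preceq y_n\to y$ with $x_n\in K$, then a limit point $x\in K$ of $(x_n)$ satisfies $x\preceq y$. Likewise $d(K)$ is closed.

So $[K]$ is closed, and it is the difference of the nested upper sets $U=i(K)$ and $V=i(K)\setminus d(K)$. By (2),
$$
\mu(K)-\nu([K])\le(\mu-\nu)([K])=(\mu-\nu)(U)+(\nu-\mu)(V)\le\gamma(\mu,\nu). \tag{3}
$$

**Metric axioms.** Nonnegativity, symmetry, the triangle inequality and $\gamma(\mu,\mu)=0$ are immediate from (2). Suppose that $\gamma(\mu,\nu)=0$. Then $\mu$ and $\nu$ agree on the $\pi$-system of upper sets, and hence on the $\sigma$-algebra it generates. By inner regularity, it suffices to show that this $\sigma$-algebra contains every compact $K$.

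For each $n$, write $K$ as a finite union of compact sets $K_{nj}$ of diameter at most $1/n$. Then
$$
K=\bigcap_n\bigcup_j\,[K_{nj}].
$$
Indeed, a point $y$ of the right side satisfies $a_n\preceq y\preceq b_n$ for some $a_n,b_n\in K$ at distance at most $1/n$. A subsequential limit gives $a\preceq y\preceq a$ with $a\in K$, so $y\in K$. The other inclusion is clear.

**Completeness.** Assume (A) and let $(\mu_n)$ be Cauchy, so that $\varepsilon_n=\sup_{k\ge n}\gamma(\mu_n,\mu_k)\to0$. By (3),
$$
\mu_n(K)\le\mu_k([K])+\varepsilon_n\qquad(k\ge n,\ K\text{ compact}). \tag{4}
$$
Given $\delta>0$, choose $n$ with $\varepsilon_n<\delta$, and a compact $K$ with $\mu_j(K)>1-\delta$ for all $j\le n$. The compact set $[K]$ then has $\mu_k([K])>1-2\delta$ for every $k$. So the sequence is tight.

Let $\mu$ be a weak subsequential limit. Since $[K]$ is closed, letting $k\to\infty$ along the subsequence in (4) gives
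$$
\mu_n(K)\le\mu([K])+\varepsilon_n\qquad\text{for all }n\text{ and all compact }K.
$$
If $B$ is an upper or a lower set, then $K\subset B$ implies $[K]\subset B$. Inner regularity therefore gives $\mu_n(B)\le\mu(B)+\varepsilon_n$. For upper sets this says $D(\mu_n,\mu)\le\varepsilon_n$, and for lower sets it says $D(\mu,\mu_n)\le\varepsilon_n$. Hence $\gamma(\mu_n,\mu)\le2\varepsilon_n\to0$. ∎

## 6. Stability: proof of (d)

The kernel $P^m$ is monotone. By (b), (c) and Banach's theorem, it has a unique stationary distribution $\pi$. Since $\pi P$ is also stationary for $P^m$, we have $\pi P=\pi$. Any stationary distribution of $P$ is stationary for $P^m$, and so equals $\pi$.

Write $t=qm+r$ with $0\le r<m$. Applying (b) $q$ times to $P^m$ and $r$ times to $P$ gives
$$
\gamma(\mu P^t,\pi)=\gamma(\mu P^t,\pi P^t)\le(1-\sigma(P^m))^q\,\gamma(\mu,\pi).
$$
This completes the proof of the theorem. ∎

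## 7. Remarks

**Applications.** For any random pair $(X,Y)$ with marginals $\mu$ and $\nu$, we have $\mu(U)-\nu(U)\le\mathbb P(X\not\preceq Y)$. So (a) gives $\alpha(\mu,\nu)\ge\mathbb P(X\preceq Y)$. This is the only fact about couplings that [1] needs to deduce uniform ergodicity and the Bhattacharya–Lee and Hopenhayn–Prescott theorems from (d). Theorem 3.1 of [1] also states that some coupling attains equality. That statement is a form of Strassen's theorem, and it is neither used nor reproved here.

**The lemma does not conceal Strassen's theorem.** Sections 3 and 4 remain valid where that theorem fails. For a standard example, take $S=[0,1]\times\{0,1\}$, where the only strict relations are $(x,0)\prec(y,1)$ for $x<y$. This order is not closed. Let $\mu$ and $\nu$ be Lebesgue measure on the copies $0$ and $1$. An upper set whose trace on copy $0$ has infimum $a$ contains $(a,1]\times\{1\}$, so $\mu\preceq\nu$. Yet no ordered coupling exists, since two uniform variables on $[0,1]$ cannot be strictly ordered almost surely.

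**Sharpness.** Lemma 5.4 of [1] also follows quickly. Suppose that $S$ has at least two points and that every pair of points has a lower bound. If (b) holds with a constant $L$ in place of $1-\sigma(P)$, then $L\ge0$. For $x,y\in S$ and $z\preceq x,y$,
$$
D(P_x,P_y)\le D(P_x,P_z)\le L\,\gamma(\delta_x,\delta_z)\le L.
$$
By (a), $L\ge1-\sigma(P)$.
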